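# How large a mountain can a crystalline colour superconducting core support?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest quadrupole of a general relativistic star with a solid quark core. The maximum is taken over all quadrupolar stresses compatible with the von Mises criterion, the equation of state and the traction conditions, so it does not depend on the history of the star. Under explicit conditions on the background, we prove that the optimal stress has two zones and we construct it. For a weakly self-gravitating core the maximum is 0.731 times the usual uniform-strain estimate and 1.54 times the classical elastic value. No stress of any angular form then exceeds 0.817 of the uniform-strain estimate. We also obtain closed-form relativistic bounds valid for any envelope, and compare them with LIGO limits.

*Introduction*. — A rotating neutron star emits continuous gravitational waves if it carries a non-axisymmetric deformation, or "mountain". Searches now constrain such deformations tightly. For PSR J0437−4715 the ellipticity is below $8.8\times10^{-9}$ [1]. To interpret this number one needs to know how large a mountain solid matter can bear. The question was first studied for the crust [2,3], but a solid core could be much stronger [4], especially if it is a crystalline colour superconductor [5].

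Haskell, Andersson, Jones and Samuelsson [6] estimated the ellipticity due to such a core from a Newtonian elastic solution for incompressible matter. They conjectured that a density step at the edge of the core would increase it, and they called for a relativistic treatment. Other estimates [7,8] used the uniform strain of Ushomirsky, Cutler and Bildsten [2], which Johnson-McDaniel and Owen [9] extended to general relativity. However, a uniform strain exerts a shear traction on the surrounding fluid, and the density perturbation that balances it is not tied to an equation of state. Later work on the crust respects the boundary conditions by choosing a deforming force [10–12]. The answers then depend strongly on that choice, and none is shown to be the largest possible.

In this letter we carry out the maximisation for a solid core, in general relativity and with the boundary conditions imposed. We construct an admissible stress together with a virtual displacement which proves that it cannot be improved. This is the method of plastic limit analysis [13]. History-independent strength arguments go back to Jeffreys, and Holsapple has applied limit analysis to small Solar System bodies [14].

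*The relativistic core model*. — The shear modulus of the crystalline phase is estimated to be [5]

$$\mu=3.96\times10^{33}\,{\rm erg\,cm^{-3}}\left(\frac{\Delta}{10\,{\rm MeV}}\right)^2\left(\frac{\mu_c}{400\,{\rm MeV}}\right)^2, \tag{1}$$

with a gap $\Delta$ of 5–25 MeV and a quark chemical potential $\mu_c$ of 350–500 MeV. As in [6], we take $\mu$ and the breaking strain $\bar\sigma_{\rm br}$ to be constant in the core, $r<r_c$. The trace-free part $\pi_{ab}$ of the pressure tensor obeys the von Mises criterion

$$\tfrac12\pi_{ab}\pi^{ab}\le\tau^2 , \tag{2}$$

where $\tau=2\mu\bar\sigma_{\rm br}$ in the convention of [9]. We make no assumption about the relaxed state of the solid. The envelope is fluid, rotation is neglected, and we work to first order in $\tau$, in geometric units.

The background has mass function $m$, pressure $p\ge0$ and an energy density $\rho$ that does not increase outwards. Put $\kappa=(1-2m/r)^{1/2}$ and $dx=dr/(\kappa r)$, so that the centre is at $x=-\infty$. A prime denotes $d/dx$, and $N$ is the lapse. We define

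$$j=\frac{N'}{N}=\frac{m+4\pi r^3p}{\kappa r},\quad q=1-\kappa,\quad h=\kappa+j,\quad D=\frac{3m}{r}-4\pi r^2\rho,\quad \eta=3\kappa-\frac Dj .$$

The equations of stellar structure give

$$r'=\kappa r,\qquad q'=q(2-q)-D,\qquad j'=2\kappa j-j^2-D=(\eta-h)j, \tag{3}$$

and $4\pi r^2(\rho+p)=q(2-q)+\kappa j-D$. Our assumptions imply $D\ge0$, $0\le\eta\le3\kappa$ and $2\kappa j\ge1-\kappa^2$. Hence $j\ge q$ and $h\ge1$.

The core is barotropic, with $s=d\rho/dp\ge0$. The incompressible case is $s=0$. We write

$$\theta=sj,\qquad k=\kappa-\theta/3,\qquad T=N\tau .$$

We want to maximise $Q=Q_{11}-Q_{22}$, where $Q_{ij}$ is the mass quadrupole. The fiducial ellipticity is $\epsilon=Q/(10^{45}\,{\rm g\,cm^2})$. Let $n$ be the radial unit vector, $Y=n_1^2-n_2^2$, and $\hat\nabla$ the derivative on the unit sphere, whose metric is $\Omega$. In an orthonormal frame we set

$$N\pi=\tfrac a2\,Y(2nn-\Omega)+\tfrac b2\,(n\hat\nabla Y+\hat\nabla Y\,n)+\tfrac c2\,(\hat\nabla\hat\nabla Y+3Y\Omega), \tag{4}$$

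with radial functions $a,b,c$. Any other $\ell=2$ stress can be reduced to this form. One averages over the three coordinate reflections, and over the exchange of axes 1 and 2 combined with $\pi\to-\pi$. This preserves equilibrium, $Q$ and the convex condition (2).

For the stress (4), condition (2) reads

$$\tfrac34Y^2a^2+(1-n_3^2-Y^2)\,b^2+(n_3^2+\tfrac14Y^2)\,c^2\le T^2 .$$

The point $(1-n_3^2,Y^2)$ lies in the triangle with vertices $(0,0)$, $(1,0)$, $(1,1)$, and attains each vertex. The criterion is therefore equivalent to

$$|b|\le T,\qquad |c|\le T,\qquad 3a^2+c^2\le4T^2 . \tag{5}$$

The uniform strain of [2] is the corner $a=b=c=T$.

In Regge–Wheeler gauge the metric is

$$-N^2(1-2UY)dt^2+r^2(1+2HY)dx^2+r^2(1+2KY)d\Omega^2 .$$

Define $S=a+N[\delta p-(\rho+p)U]$. The radial and tangential parts of the force balance $N\nabla_ap+(\rho+p)\nabla_aN+\nabla_b(N\pi^b{}_a)=0$ are then

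$$S'=3b-3ka-\theta S,\qquad b'=-3\kappa b-2S+3a+2c . \tag{6}$$

Only the first of these uses $\delta\rho=s\,\delta p$. In the envelope $a=b=c=S=0$. Continuity of the shear traction requires

$$b(x_c)=0 . \tag{7}$$

Continuity of the normal traction displaces the interface from a level surface of $N$ by $rSY/(Nj[\rho])$, where $[\rho]$ is the density step. Unless stated otherwise we take a material interface with $[\rho]>0$, so that $S(x_c)$ is free. This includes a bare quark star. Linear theory requires $[\rho]\gg\tau/j$. We call a bounded solution of (5)–(7) *admissible*.

Next we express $Q$ in terms of the stress. With $\lambda=4\pi r^2/N$, the trace-free angular, radial–angular and radial Einstein equations are [15]

$$H=U-\lambda c,\qquad K'-U'=hH-(\kappa-j)U-\lambda b,$$

$$3U-2K-(\kappa^2+2\kappa j)H+hK'-\kappa U'=4\pi r^2(\rho+p)U+\lambda S .$$

The others follow from force balance and the Bianchi identities. In terms of $X=rNU/j$ and $P=2(K-U)$, which are continuous at density steps, these become

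$$X'=\frac{rN}{j^2}\left[P+\lambda(S+hb+j^2c)\right],\qquad P'=\frac{4j^2X}{rN}-2\lambda(b+hc). \tag{8}$$

The regular source-free solution is the static tide of the fluid star. Writing it as $X=rNv$, $P=j^2\alpha$ gives a relativistic form of Clairaut's equation,

$$v'=\alpha-hv,\qquad \alpha'=4v+2(h-\eta)\alpha . \tag{9}$$

At the centre $\alpha=v=v_0$. We normalise the solution by $jv/r^2\to1$ at infinity. It satisfies

$$0<v\le\alpha\le4hv . \tag{10}$$

Indeed, $(rNv)'=rN\alpha$. Where $\alpha=v$ we have $(\alpha-v)'=(3+3h-2\eta)v\ge0$, and where $\alpha=4hv$ we have $(4hv-\alpha)'=8(8\pi r^2p+h\eta)v\ge0$. The solution therefore cannot leave the cone (10).

Every admissible stress yields a regular, asymptotically flat solution of (8). To see this, use $P+\lambda(S+hb)$ in place of $P$. By (6), the two source terms become $4\pi r^3c$ and $-\lambda[(3j+\theta)(S-a)+2j^2b]=O(r^4)$. There is thus a solution with $U=O(r^2\ln r)$ at the centre. Adding a multiple of the tide removes its growth at infinity, where then $U\sim3Q/(4r^3)$.

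The Wronskian $j^2\alpha X-rNvP$ runs from $0$ at the centre to $15Q/4$ at infinity. Its derivative is

$$4\pi r^3\left[\alpha S+(h\alpha+2v)b+(j^2\alpha+2hv)c\right].$$

We eliminate $S$ with the second of (6) and integrate by parts, using (7). The result is

$$Q=\frac{8\pi}{5}\int_{-\infty}^{x_c}r^3(a\alpha+2b\beta+2c\gamma)\,dx, \tag{11}$$

$$3\beta=4v+(2h-\eta)\alpha,\qquad 3\gamma=(1+j^2)\alpha+2hv .$$

This is the Green-function integral of [9] in different variables.

The signs of the kernels were checked numerically in [9], model by model. They follow in general from (10). We have $3\gamma\ge\alpha+2v$, and $\beta\ge0$ because $h(\eta-2h)\le(\kappa+j)(\kappa-2j)\le1$. Since (5) implies $3a+c\le4T$ and $c\le T$, it follows that

$$Q\le Q_{\rm uni}\equiv\frac{8\pi}{5}\int_{-\infty}^{x_c}r^3T(\alpha+2\beta+2\gamma)\,dx . \tag{12}$$

The stress that gives $Q_{\rm uni}$ violates (7).

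*The largest mountain*. — Suppose that $s$ is continuously differentiable and does not decrease outwards, and that throughout the core

$$j+sq^2\le3\kappa q,\qquad \theta\le6q,\qquad \theta'\le6 . \tag{13}$$

These conditions involve only the background, and we give examples below. Our main result is the following.

**Under (13), exactly one admissible stress maximises $Q$. It consists of an inner zone $x<x_0$ and a shell $x_0<x<x_c$, constructed as follows.**

(i) In the inner zone $b=c=T$ and $(a,S)=(\bar a,\bar S)$, the bounded solution of

$$\bar S'+(2k+\theta)\bar S=T\,[3-k(j+3\kappa-2)],\qquad 3\bar a=2\bar S+(j+3\kappa-2)T . \tag{14}$$

(ii) In the shell, solve the linear problem

$$u'+ku=-\alpha-\psi,\qquad \psi'+2k\psi=B+Cu,\qquad u(x_c)=\psi(x_0)=0, \tag{15}$$

where $B=4v+2(j+\theta/3)\alpha$ and $C=2(3+k'-k^2)$. Put $3\tilde\gamma=3\gamma-\alpha+2ku-\psi$. Then $(a,c)$ is the point allowed by (5) that maximises $-a\psi+2c\tilde\gamma$. This point is $(-T,T)$ wherever $6\tilde\gamma\ge\psi$. The functions $S$ and $b$ are continued from $x_0$ with (6).

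(iii) The switching point $x_0$ is the largest one for which $b$ reaches zero. It does so at $x_c$.

Inserting this stress in (11) gives $Q_{\max}$. The proof has four steps.

First we show that the inner zone obeys (5). Equation (14) is just (6) with $b=c=T$. The first condition in (13) gives $j\le3q$ and

$$\theta\le(j/q)(3\kappa-j/q)\le9\kappa^2/4 .$$

Hence $0<k\le\kappa$ and $j+3\kappa-2\le1$. The source in (14) is therefore positive, so $\bar S>0$ and $\bar a>-T$ throughout the core.

Using (3), $s'\ge0$ and $D'=4\pi r^2(\rho+p)\theta-\kappa D$, we find

$$(\theta q-D)'+(\kappa-sq)(\theta q-D)\ge\theta\,(3\kappa q-j-sq^2)\ge0 . \tag{16}$$

Integration from the centre gives $D\le\theta q$. By (3) and (14), the difference $e=T-\bar a$ obeys

$$e'+(2k+\theta)e=\tfrac13T\left[5qj-3q^2+\theta(3q-j)-2D\right].$$

The bracket is at least $5qj-3q^2-\theta(j-q)$. Since $\theta\le6q$, this is at least $q(3q-j)\ge0$. Thus $|\bar a|\le T$, and (5) holds.

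Second, we solve (15). For any function $u$, define $\phi$ by $3\phi=u'+3ku$. Every solution of (6) satisfies the virtual-work identity

$$\left[r^3\left(\tfrac23Su+b\phi\right)\right]'=r^3\left[a(u'+ku)+b(2u+\phi')+2c\phi\right]. \tag{17}$$

For $y\le x_c$, let $(u_y,\phi_y)$ solve $\phi'=-2u$ with $u=0$ and $\phi=1$ at $x=y$. The ratio $w=-u_y/\phi_y$ obeys $-w'=3+3kw+2w^2$. Going inwards, $w$ grows from zero and diverges at a finite point $x_*(y)$, where $\phi_y=0$. On $[x_*(y),y]$ we thus have

$$u_y\le0,\qquad\phi_y\ge0,\qquad \Psi_y\equiv u_y'+ku_y=3\phi_y-2ku_y>0 . \tag{18}$$

Solutions for $w$ cannot cross, so $x_*(y)\le x_*\equiv x_*(x_c)$. We use hats for the case $y=x_c$.

Take $x_0\in[x_*,x_c)$. The pair $(-\hat u,\hat\Psi)$ solves the homogeneous equations in (15), with $\hat u(x_c)=0$ and $\hat\Psi(x_0)\neq0$. Therefore (15) has a unique solution, which depends continuously on $x_0$. Also $B>0$, and $C\ge2(\kappa^2-k^2)\ge0$ because $\kappa'\ge\kappa^2-1$ and $\theta'\le6$.

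Let $t\ge0$ be the least number for which $\psi+t\hat\Psi\ge0$ in the shell. The first equation of (15), integrated inwards, gives $u-t\hat u\ge0$. The second, integrated outwards, then gives $\psi+t\hat\Psi>0$ for $x>x_0$. If $t>0$ this also holds at $x_0$, which contradicts minimality. Hence $t=0$, and

$$u\ge0,\qquad \psi>0\quad\text{for } x_0<x\le x_c .$$

The maximiser $(a,c)$ in (ii) is then unique and continuous in $(\psi,\tilde\gamma)$. It lies on the arc $3a^2+c^2=4T^2$ with $a\le-T$.

Third, we fix $x_0$ and check that $|b|\le T$. If $x_0=x_*$, identity (17) with the hatted solution gives

$$r_c^3\,b(x_c)=\tfrac23\,r^3\bar S\hat u\Big|_{x_*}+\int_{x_*}^{x_c}r^3(a\hat\Psi+2c\hat\phi)\,dx<0 ,$$

since $a\le-T$, $c\le T$ and $\hat\Psi\ge3\hat\phi$. If $x_0$ is close to $x_c$, then $b$ stays positive. By continuity there is a largest $x_0$ for which $b$ vanishes somewhere in the shell.

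Up to the first zero of $b$, the first of (6) keeps $S$ positive. At that zero $b'=-2S+3a+2c<0$. A zero before $x_c$ would therefore survive a small increase of $x_0$. So the first zero is at $x_c$, which gives (7) and $b\ge0$.

Now apply (17), with $(u_y,\phi_y)$, to the difference between the solution (14) and the shell solution. For $x_0<y\le x_c$, (18) gives

$$r^3(T-b)\Big|_y=\int_{x_0}^{y}r^3\left[(\bar a-a)\Psi_y+2(T-c)\phi_y\right]dx\ge0 .$$

The stress is thus admissible.

Finally we prove that it is optimal. Extend $u$ into the inner zone by setting $\psi=0$ and $u'+ku=-\alpha$ there. Then $u\ge0$, both $u$ and $\phi$ are continuous at $x_0$, and both are $O(1/r)$ at the centre. For *any* admissible stress the integral of (17) over the core vanishes, because $u(x_c)=b(x_c)=0$. Adding it to (11) gives

$$Q=\frac{8\pi}{5}\int_{-\infty}^{x_c}r^3(a\tilde\alpha+2b\tilde\beta+2c\tilde\gamma)\,dx, \tag{19}$$

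with $\tilde\alpha=\alpha+u'+ku$, $\tilde\beta=\beta+u+\phi'/2$ and $\tilde\gamma=\gamma+\phi$. Since $6\beta-\alpha'-2k\alpha=B$, we have

$$\tilde\alpha=-\psi,\qquad 6\tilde\beta=B+Cu-\psi'-2k\psi,\qquad 3\tilde\gamma=3\gamma-\alpha+2ku-\psi .$$

In the inner zone $\tilde\alpha=0$, while $\tilde\beta$ and $\tilde\gamma$ are positive. The integrand is largest there precisely when $b=c=T$. In the shell $\tilde\beta=0$, and the integrand is largest precisely for the pair $(a,c)$ in (ii). Our stress therefore maximises (19) point by point. Any other maximiser shares these values, and (6) then fixes its remaining components. This completes the proof.

The conditions (13) cover two standard descriptions of quark matter. For an incompressible core, $N\propto1+\nu q$ with $\nu=(1+3p_0/\rho)/2$, where $p_0$ is the central pressure. Then $j/q=\nu(2-q)/(1+\nu q)$. Since $q\le2/3$ [16], the conditions hold for a core of any size whenever $p_0\le2\rho/3$.

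For a constant sound speed, the third condition follows from the first, because $\theta'\le2\kappa\theta$. If $s\le3$, the other two hold wherever $j\le2q$ and $q\le1/6$, or $j\le3q/2$ and $q\le1/4$. It is sufficient, for example, that $p<\rho/3$ at the centre and $m/r\le0.15$ in the core. In that case $j<2q$ near the centre. At a first point with $j=2q$, (16) would give $(j-2q)'=D-6q^2<0$, which is impossible.

*Results and discussion*. — The solution is elementary to leading order when $j,\theta\ll1$ in the core. This covers the Newtonian incompressible core of [6], and also a small core inside a fully relativistic star. We then have $\kappa=k=1$, $\alpha=\beta=\gamma=v_0$ and $\bar a=\bar S=T=N_0\tau$, where $N_0$ is the central lapse. Identity (17) with $u=\phi=1$ gives

$$Q=\frac{16\pi}{15}v_0r_c^3\,S(x_c),\qquad Q_{\rm uni}=\frac{8\pi}{3}v_0r_c^3\,T . \tag{20}$$

With $(a,c)=(-T,T)$ in the shell, the solution of (6) is

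$$\frac bT=2e^{-3z/2}\left(\cos\omega z-\sqrt{3/5}\,\sin\omega z\right)-1,\qquad z=x-x_0,\quad\omega=\frac{\sqrt{15}}2 .$$

Its first zero is at $z=L=0.18662$. There $S/T=4e^{-3L/2}\cos\omega L-1=1.8280$.

To confirm the choice of $(a,c)$, put $f=v_0+u$. Then $\psi=-f-f'$, $3\tilde\gamma=3f+f'$ and $f''+3f'+6f=0$. The ratio $f'/f$ starts at $-1$, and falls at a rate of at most 4 until it reaches $-2$. As $L<1/4$, it stays above $-2$, and so $6\tilde\gamma>\psi$. Hence

$$\boxed{\,Q_{\max}=0.731\,Q_{\rm uni}=6.13\,\tau N_0v_0r_c^3\,} \tag{21}$$

The optimal stress is uniform out to $0.830\,r_c$. Beyond that radius its radial component reverses sign, which allows the shear traction to fall to zero.

Suppose instead that the strain derives from a displacement of a homogeneous incompressible solid, as in [6]. The regular solution obeying (7) is then Kelvin's [17],

$$(a,b,c)\propto(8-9\xi^2,\;8-8\xi^2,\;8-5\xi^2),\qquad \xi=r/r_c .$$

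It yields at the centre when $Q=\tfrac{19}{40}Q_{\rm uni}$. The maximum (21) is 54% larger.

Stresses with higher harmonics can add little. The projection of any such stress on the pattern (4) still obeys (6), (7) and (11). By Bessel's inequality it also obeys $a^2+2b^2+2c^2\le5T^2$. For any regular $u$ with $u(x_c)=0$, and in full relativity, (19) therefore gives

$$Q\le8\pi\int_{-\infty}^{x_c}r^3T\left[\tfrac15(\tilde\alpha^2+2\tilde\beta^2+2\tilde\gamma^2)\right]^{1/2}dx . \tag{22}$$

In the present limit we choose $u=\tfrac35v_0(1-\xi^2)$ and obtain

$$\frac{Q}{Q_{\rm uni}}\le3\int_0^1\xi^2\left[(1.6-1.4\xi^2)^2+0.112\,\xi^4\right]^{1/2}d\xi<0.817 . \tag{23}$$

For the last step, note that the square root is convex in $\xi^2$. Replacing it by its chords between $\xi=0$, $0.7$, $0.9$ and $1$ gives $0.8163$. No equilibrium stress of any angular form exceeds (21) by more than 12%.

We now return to full relativity and derive bounds that need neither (13) nor the equation of state of the envelope. Let $Z=j(\alpha+v)/(rN)^2$ and $W=\alpha+4v$. From (9) and (10),

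$$\frac{Z'}{Z}=-\frac{(h-1)W+\eta(\alpha-v)}{\alpha+v}\le0,\qquad Z(\infty)=5 . \tag{24}$$

Thus $Z\ge5$ everywhere. At the centre, where the density is $\rho_0$, this reads

$$v_0\ge v_-\equiv\frac{15N_0^2}{8\pi(\rho_0+3p_0)} . \tag{25}$$

Both $Nv$ and $r^2/(Nj)$ are non-decreasing. Hence $v\ge v_-N_0/N$ and $\alpha+v\ge2v_-(N/N_0)^3$, which together give $\gamma\ge v_-$. The baryon density obeys $n_B'=-\theta n_B$, so the stress $a=b=0$, $c=S=\tau N_0n_B/n_{B0}$ is admissible. Inserting it in (11) yields

$$Q_{\max}\ge\frac{3\,\tau N_0^3\,\mathcal V}{2\pi(\rho_0+3p_0)} . \tag{26}$$

Here $\mathcal V$ is the baryon number of the core divided by the central baryon density $n_{B0}$.

For an upper bound, (9) gives

$$\frac{(r^3NW)'}{r^3N}=(4+5\kappa+3j-2\eta)\alpha+(4+8\kappa)v\equiv F,$$

$$3(\alpha+2\beta+2\gamma)-F=(q+j+2j^2)\alpha+4(q+j)v\le jF .$$

The last inequality uses $\eta\le3\kappa$, $q\le j$ and $q\le2\kappa j$. If $j_{\max}$ is the largest value of $j$ in the core, then

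$$Q_{\rm uni}\le\frac{8\pi}{15}(1+j_{\max})\,\tau r_c^3\,(NW)\big|_{r_c} .$$

Since $F\ge3\kappa W$, the product $NW$ increases outwards, and we may replace it by its value at the stellar radius $R$. Moreover, $W\le\frac52(\alpha+v)$ by (10).

Outside the star, of mass $M$, we have $\eta=0$, $N=\kappa$ and $(h-1)\,dx=(1-\kappa)\,d\kappa/[\kappa(1+\kappa)]$. Integrating (24) gives $Z(R)\le5[(1+\kappa_R)^2/(4\kappa_R)]^{5/2}$, where $\kappa_R=(1-2M/R)^{1/2}$. Altogether,

$$Q_{\max}\le Q_{\rm uni}\le\frac{20\pi}{3}(1+j_{\max})\,\frac{\tau r_c^3R^3}{M}\;\kappa_R^{3/2}\left(\frac{1+\kappa_R}{2}\right)^5 . \tag{27}$$

This bound does not require barotropic matter. It holds for stresses of any angular form if the right-hand side is multiplied by $\sqrt{5/2}$. That follows from (22) with $u=0$, because $\alpha^2+2\beta^2+2\gamma^2\le\frac12(\alpha+2\beta+2\gamma)^2$.

These results settle the conjecture of [6] on the density step. For a Newtonian incompressible core of mass $m_c$, (25) reads $v_0\ge5r_c^3/(2m_c)$, with equality when the core is bare. Restoring Newton's constant, (21) gives

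$$Q_{\max}\ge Q_{\max}^{\rm bare}=15.3\,\frac{\tau r_c^6}{Gm_c} .$$

With any step large enough for linear theory to apply, the envelope cannot reduce the maximum at all. Without a step, the normal traction requires $S(x_c)=0$, and (20) gives $Q=0$. The cancellation between core and envelope noticed in [6] is then complete at first order. The corresponding effect for tidal deformations is known as screening [18].

To compare with observations, write $\tau_{30}=\tau/(10^{30}\,{\rm erg\,cm^{-3}})$. The lower bound (26) becomes

$$\epsilon_{\max}\ge1.1\times10^{-6}\,\tau_{30}\left(\frac{N_0}{0.6}\right)^3\frac{\mathcal V}{\frac{4\pi}3(7\,{\rm km})^3}\;\frac{2\times10^{15}\,{\rm g\,cm^{-3}}}{\rho_0+3p_0} .$$

For $M=1.4M_\odot$ and $R=10$ km, the upper bound (27) becomes

$$\epsilon_{\max}\le1.4\times10^{-5}\,(1+j_{\max})\,\tau_{30}\left(\frac{r_c}{7\,{\rm km}}\right)^3 .$$

The ranges following (1), with $10^{-5}\le\bar\sigma_{\rm br}\le10^{-2}$, give $0.015\lesssim\tau_{30}\lesssim770$. For the illustrative core used in the lower bound, $\epsilon_{\max}$ exceeds the limit for PSR J0437−4715 once $\tau_{30}>0.008$. A maximally strained core of this size is thus excluded in that pulsar over the whole parameter range. This says nothing against a crystalline core that is only weakly strained.

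Several limitations remain. The maximum is exact for quadrupolar stresses, and for general stresses we have only bracketed it. A density-dependent yield stress can likewise be bracketed, by using its smallest and largest values. Phase conversion at the interface would add a boundary condition, which can only lower the maximum. We have also ignored superfluidity and the anisotropy of the crystal, and the breaking strain of quark matter is unknown. Finally, the optimal stress generally needs a relaxed state of the kind left by plastic flow. We have shown that the core can bear this stress, but not that the evolution of a real star produces it.

**References**

[1] A. G. Abac et al., Astrophys. J. **983**, 99 (2025).

[2] G. Ushomirsky, C. Cutler, L. Bildsten, MNRAS **319**, 902 (2000).

[3] B. Haskell, D. I. Jones, N. Andersson, MNRAS **373**, 1423 (2006).

[4] B. J. Owen, Phys. Rev. Lett. **95**, 211101 (2005).

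[5] M. Mannarelli, K. Rajagopal, R. Sharma, Phys. Rev. D **76**, 074026 (2007).

[6] B. Haskell, N. Andersson, D. I. Jones, L. Samuelsson, Phys. Rev. Lett. **99**, 231101 (2007).

[7] L.-M. Lin, Phys. Rev. D **76**, 081502 (2007).

[8] B. Knippel, A. Sedrakian, Phys. Rev. D **79**, 083007 (2009).

[9] N. K. Johnson-McDaniel, B. J. Owen, Phys. Rev. D **88**, 044004 (2013).

[10] F. Gittins, N. Andersson, D. I. Jones, MNRAS **500**, 5570 (2021); F. Gittins, N. Andersson, MNRAS **507**, 116 (2021).

[11] J. A. Morales, C. J. Horowitz, MNRAS **517**, 5610 (2022).

[12] R. Maiti, N. Shchechilin, N. Chamel, D. Chatterjee, *Revisiting the maximum size of neutron star mountains*, preprint arXiv:2612.13270.

[13] D. C. Drucker, W. Prager, H. J. Greenberg, Q. Appl. Math. **9**, 381 (1952).

[14] H. Jeffreys, *The Earth* (Cambridge University Press); K. A. Holsapple, Icarus **154**, 432 (2001).

[15] K. S. Thorne, A. Campolattaro, Astrophys. J. **149**, 591 (1967); J. R. Ipser, Astrophys. J. **166**, 175 (1971).

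[16] H. A. Buchdahl, Phys. Rev. **116**, 1027 (1959).

[17] W. Thomson, Phil. Trans. R. Soc. Lond. **153**, 583 (1863).

[18] S. Y. Lau, P. T. Leung, L.-M. Lin, Phys. Rev. D **99**, 023018 (2019), and references therein.
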